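\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\re{\operatorname{Re}}
\newcommand\wto{\rightharpoonup}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[The Airy profile decomposition]{A short proof of the linear profile decomposition for the Airy equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shao's linear profile decomposition for the Airy equation in $L^2$, for both complex and real data. The new step is an elementary proof of an inverse Strichartz inequality: we cut the frequency axis into intervals of equal mass and estimate products of three pieces by Plancherel's theorem.
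\end{abstract}

\maketitle

\section{Introduction}
This paper concerns bounded sequences of $L^2$ solutions of the Airy equation
\begin{equation}\label{eq:airy}
\partial_t u+\partial_x^3u=0,\qquad u(0,\cdot)=f\in L^2(\R).
\end{equation}
The solutions obey the Strichartz inequality of Kenig-Ponce-Vega \cite{KPV91},
\begin{equation}\label{eq:str}
\|D^{1/6}e^{-t\partial_x^3}f\|_{L^6_{t,x}}\lesssim\|f\|_{L^2},
\end{equation}
but the operator on the left is not compact. A profile decomposition describes the defect. It writes a bounded sequence of data as a sum of fixed functions, each moved by scaling, modulation and space-time translation, plus a remainder that is small in the Strichartz norm.

Such decompositions were obtained by Bahouri-G\'erard \cite{BG99} for the wave equation, and by Merle-Vega \cite{MV}, Keraani \cite{Ker}, Carles-Keraani \cite{CK07} and B\'egout-Vargas \cite{BV} for Schr\"odinger equations. The decomposition for \eqref{eq:airy} is due to Shao \cite{Shao}. His proof starts from the refined Strichartz inequality of \cite{KPV00}, which he derives from a Whitney decomposition and the Hausdorff-Young inequality. A first decomposition finds the scales and frequencies. A second one finds the space-time centers, with the help of localized restriction estimates. The two are then merged by means of an almost orthogonality lemma in $L^6_{t,x}$. Frank-Sabin \cite[Section 2]{FS} observed that this lemma fails for profiles at opposite frequencies, although the decomposition itself remains true. Di-Fan-Yan \cite{DFY} later obtained a version that pairs such profiles, by regrouping a decomposition for the symbol $|\xi|^3$.

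The shortest earlier route that we know of uses an inverse Strichartz inequality, which finds all four parameters of a profile at once; see Killip-Visan \cite[Section 4]{KV} for the Schr\"odinger equation. Frank-Sabin \cite[Section 3]{FS} proved such an inequality for the Airy equation, and theirs is the work closest to ours. On this route nearly all the difficulty lies in the inverse inequality. Its usual proof follows the bilinear method of Tao-Vargas-Vega \cite{TVV}. It combines a Whitney decomposition, bilinear estimates below the Strichartz exponent, almost orthogonality of the bilinear pieces, and a summation over all dyadic intervals. We will prove the inverse inequality without any of these, and without interpolation, dispersive estimates or \eqref{eq:str}.

We first set up the parameters of a profile.

\begin{definition}[Profile operators]
For $h>0$ and $x\in\R$, let $[g_{x,h}f](y):=h^{-1/2}f((y-x)/h)$. To $\Gamma=(h,\xi,x,t)\in(0,\infty)\times\R^3$ we associate the unitary operator on $L^2$
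$$T_\Gamma\phi:=e^{t\partial_x^3}g_{x,h}[e^{i(\cdot)h\xi}\phi].$$
A sequence $\Gamma_n=(h_n,\xi_n,x_n,t_n)$ is \emph{normalized} if $\xi_n\equiv0$ or $|h_n\xi_n|\to\infty$.
\end{definition}

\begin{definition}[Orthogonality]\label{def:ortho}
For $\Gamma=(h,\xi,x,t)$ and $\Gamma'=(h',\xi',x',t')$, put
\begin{align*}
d(\Gamma,\Gamma')&:=\frac h{h'}+\frac{h'}h+h|\xi-\xi'|,\\
\sigma(\Gamma,\Gamma')&:=\frac{|t'-t|}{(h')^3}+\frac{3|(t'-t)\xi'|}{(h')^2}+\frac{|x'-x+3(t'-t)(\xi')^2|}{h'}.
\end{align*}
Two sequences $\Gamma_n,\Gamma_n'$ are \emph{orthogonal} if
\begin{itemize}
\item $d(\Gamma_n,\Gamma'_n)\to\infty$, or
\item $(h_n,\xi_n)=(h_n',\xi_n')$ for all $n$, and $\sigma(\Gamma_n,\Gamma_n')\to\infty$.
\end{itemize}
\end{definition}
This is \cite[Definition 1.3]{Shao}. The relation is symmetric, since $d(\Gamma',\Gamma)\le d(\Gamma,\Gamma')^2$. The two results below are the main theorems of that paper, \cite[Theorems 1.5 and 1.6]{Shao}. In both we write $g_n^j:=g_{x_n^j,h_n^j}$.

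\begin{theorem}[Complex version]\label{thm:complex}
Suppose $u_n\in L^2$ and $\|u_n\|_{L^2}\le1$. After passing to a subsequence, one can find $\phi^j\in L^2$ and pairwise orthogonal normalized sequences $\Gamma_n^j=(h_n^j,\xi_n^j,x_n^j,t_n^j)$, $j\ge1$, such that the remainders $w_n^l$ defined by
\begin{equation}\label{eq:prof}
u_n=\sum_{j=1}^le^{t_n^j\partial_x^3}g_n^j[e^{i(\cdot)h_n^j\xi_n^j}\phi^j]+w_n^l
\end{equation}
satisfy
\begin{equation}\label{eq:err}
\lim_{l\to\infty}\limsup_{n\to\infty}\|D^{1/6}e^{-t\partial_x^3}w_n^l\|_{L^6_{t,x}}=0
\end{equation}
and, for each $l\ge1$,
\begin{equation}\label{eq:mass}
\lim_{n\to\infty}\Big(\|u_n\|_{L^2}^2-\sum_{j=1}^l\|\phi^j\|_{L^2}^2-\|w_n^l\|_{L^2}^2\Big)=0.
\end{equation}
\end{theorem}

\begin{theorem}[Real version]\label{thm:real}
Suppose the $u_n\in L^2$ are real-valued and $\|u_n\|_{L^2}\le1$. After passing to a subsequence, one can find complex-valued $\phi^j\in L^2$ and pairwise orthogonal normalized sequences $\Gamma_n^j$ with $\xi_n^j\ge0$, $j\ge1$, such that the real-valued remainders $w_n^l$ defined by
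\begin{equation}\label{eq:prof-real}
u_n=\sum_{j=1}^le^{t_n^j\partial_x^3}g_n^j[\re(e^{i(\cdot)h_n^j\xi_n^j}\phi^j)]+w_n^l
\end{equation}
satisfy \eqref{eq:err} and, for each $l\ge1$,
\begin{equation}\label{eq:mass-real}
\lim_{n\to\infty}\Big(\|u_n\|_{L^2}^2-\sum_{j=1}^l\|\re(e^{i(\cdot)h_n^j\xi_n^j}\phi^j)\|_{L^2}^2-\|w_n^l\|_{L^2}^2\Big)=0.
\end{equation}
\end{theorem}

We deduce both from the following form of the inverse inequality. Define
\begin{equation}\label{eq:star}
\|f\|_*:=\sup_{I,\,t,\,x}\ |I|^{-1/2}\Big|\int_Ie^{ix\xi+it\xi^3}\widehat f(\xi)\,d\xi\Big|,
\end{equation}
where $I$ runs over all bounded intervals of positive length and $(t,x)$ over $\R^2$. By the Cauchy-Schwarz inequality, $\|f\|_*\le\|f\|_{L^2}$.

\begin{theorem}[Inverse Strichartz inequality]\label{thm:inverse}
For every $f\in L^2$,
\begin{equation}\label{eq:inverse}
\|D^{1/6}e^{-t\partial_x^3}f\|_{L^6_{t,x}}\lesssim\|f\|_*^{1/3}\|f\|_{L^2}^{2/3}.
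\end{equation}
\end{theorem}

\begin{remark}
By H\"older's inequality, $\|f\|_*\le\sup_I|I|^{1/2-1/p}\|\widehat f\|_{L^p(I)}$ for every $p\ge1$. So \eqref{eq:inverse} contains \eqref{eq:str} and the refined inequality of \cite{KPV00}, and it extends the latter from the range $p>1$ of \cite[Lemma 1.2]{Shao} to $p=1$.
\end{remark}

\begin{remark}
In \cite[Theorem 1.9]{Shao} the decomposition is applied to maximizers for \eqref{eq:str}. We do not treat that application. Frank-Sabin \cite{FS} showed that the threshold stated there is incorrect and found the right one.
\end{remark}

We now outline the proof. Take three pieces of a solution whose frequencies lie in intervals $I_1<I_2<I_3$. The product of the outer two is bounded in $L^2_{t,x}$ with a factor $|I_2|^{-1/2}$, because $I_2$ separates them. The middle one is bounded in $L^\infty_{t,x}$ by $|I_2|^{1/2}\|f\|_*$. The powers of $|I_2|$ cancel, and so do the weights coming from $D^{1/6}$. The resulting trilinear estimate does not depend on the lengths or positions of the intervals. We are therefore free to subdivide by mass instead of length, and then \eqref{eq:inverse} reduces to a geometric series. Given \eqref{eq:inverse}, the profiles are removed one at a time as weak limits.

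The individual devices are known. The bilinear $L^2$ computation goes back to Fefferman \cite{Fef}. Subdivision by mass is the idea behind the lemma of Christ-Kiselev \cite{CK01}. The pointwise inequality \eqref{eq:step} is a simple form of the broad-narrow decomposition of Bourgain-Guth \cite{BG11}. The extraction of weak limits in Sections \ref{sec:one} and \ref{sec:final} is the standard Hilbert space argument; see \cite{BG99,ST,KV}. What we believe to be new is the combination of Lemma \ref{le:tri} with subdivision by mass.

Section \ref{sec:notation} fixes notation and Section \ref{sec:inverse} proves Theorem \ref{thm:inverse}. In Section \ref{sec:one} we extract a single profile, and in Section \ref{sec:final} we iterate to obtain Theorems \ref{thm:complex} and \ref{thm:real}.

\section{Notation}\label{sec:notation}
We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$. The inner product of $L^2=L^2(\R)$ is $\langle f,g\rangle=\int f\overline g$, and $\wto$ denotes weak convergence in $L^2$. Space-time norms are taken over $\R^2$.

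We use the unitary Fourier transform $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. The operators $D^{1/6}$ and $e^{-t\partial_x^3}$ have the symbols $|\xi|^{1/6}$ and $e^{it\xi^3}$. Both commute with complex conjugation. For $\Gamma=(h,\xi,x,t)$ and $\overline\Gamma:=(h,-\xi,x,t)$ we have
\begin{equation}\label{eq:T}
\widehat{T_\Gamma\phi}(\eta)=e^{-ix\eta-it\eta^3}h^{1/2}\widehat\phi(h(\eta-\xi)),\qquad
\overline{T_\Gamma\phi}=T_{\overline\Gamma}\overline\phi.
\end{equation}
We abbreviate $T_{\Gamma_n^j}$ to $T_n^j$.

Let $\psi$ be the real unit vector in $L^2$ with $\widehat\psi=1_{[-1/2,1/2]}$. Taking $I$ in \eqref{eq:star} to have center $\xi$ and length $1/h$, we see from \eqref{eq:T} that
\begin{equation}\label{eq:star2}
\|f\|_*=\sup_\Gamma|\langle f,T_\Gamma\psi\rangle|.
\end{equation}

\section{Preliminary estimate: the inverse Strichartz inequality}\label{sec:inverse}
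Fix $f\in L^2$. For a bounded interval $I\subset[0,\infty)$, put
$$U_I(t,x):=\int_Ie^{ix\xi+it\xi^3}\xi^{1/6}\widehat f(\xi)\,d\xi,\qquad m(I):=\int_I|\widehat f(\xi)|^2\,d\xi.$$
We call $m(I)$ the mass of $I$. For intervals of positive length, $I<J$ means $\sup I\le\inf J$.

\begin{lemma}[Trilinear estimate]\label{le:tri}
If $I_1<I_2<I_3$ are bounded intervals in $[0,\infty)$, then
$$\|U_{I_1}U_{I_2}U_{I_3}\|_{L^2_{t,x}}^2\lesssim\|f\|_*^2\,m(I_1)\,m(I_3).$$
\end{lemma}

\begin{proof}
Let $a<b$ be the endpoints of $I_2$. For fixed $(t,x)$ and $a\le\xi\le b$, the function $G(\xi):=\int_\xi^be^{ix\eta+it\eta^3}\widehat f(\eta)\,d\eta$ is bounded by $(b-a)^{1/2}\|f\|_*$. Integration by parts gives
\begin{equation}\label{eq:middle}
|U_{I_2}|=\Big|a^{1/6}G(a)+\int_a^bG(\xi)\,(\xi^{1/6})'\,d\xi\Big|\le b^{1/6}(b-a)^{1/2}\|f\|_*.
\end{equation}
Next,
$$U_{I_1}U_{I_3}=\iint_{I_1\times I_3}e^{ix(\xi+\eta)+it(\xi^3+\eta^3)}(\xi\eta)^{1/6}\widehat f(\xi)\widehat f(\eta)\,d\xi\,d\eta.$$
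The map $(\xi,\eta)\mapsto(\xi+\eta,\xi^3+\eta^3)$ is injective on $\{0\le\xi<\eta\}$, since its value determines $\xi+\eta$ and $\xi\eta$. Its Jacobian is $3(\eta^2-\xi^2)$. Changing variables, applying Plancherel's theorem and changing back, we get
$$\|U_{I_1}U_{I_3}\|_{L^2_{t,x}}^2=\frac{4\pi^2}3\iint_{I_1\times I_3}\frac{(\xi\eta)^{1/3}}{\eta^2-\xi^2}\,|\widehat f(\xi)|^2|\widehat f(\eta)|^2\,d\xi\,d\eta.$$
Here $0\le\xi\le a<b\le\eta$, so
$$\frac{(\xi\eta)^{1/3}}{\eta^2-\xi^2}\le\frac{\eta^{2/3}}{\eta(\eta-\xi)}\le\frac1{b^{1/3}(b-a)}.$$
Multiplying by the square of \eqref{eq:middle} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Assume first that $\widehat f$ is supported in $[0,R]$ and $\|f\|_{L^2}=1$. We must show that $\|U_{[0,R]}\|_{L^6_{t,x}}\lesssim\|f\|_*^{1/3}$.

Let $K:=3^6$. Since $m([0,\xi])$ is continuous in $\xi$, we can cut $[0,R]$ into $K$ intervals of equal mass, cut each of these into $K$ intervals of equal mass, and so on. The $k$-th generation $\mathcal I_k$ consists of $K^k$ intervals of mass $K^{-k}$. Let $\mathcal T_k$ be the set of triples $I_1<I_2<I_3$ in $\mathcal I_k$ that have a common parent; there are at most $K^{k+2}$ of them. Define two functions of $(t,x)$ by
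$$A_k:=\max_{I\in\mathcal I_k}|U_I|,\qquad B_k:=\max_{(I_1,I_2,I_3)\in\mathcal T_k}|U_{I_1}U_{I_2}U_{I_3}|^{1/3}.$$

For $I\in\mathcal I_{k-1}$, the number $U_I(t,x)$ is a sum of $K$ terms, one for each child of $I$. In absolute value, the two largest terms are at most $A_k$. Every other term is at most the geometric mean of the three largest, hence at most $B_k$. Thus
\begin{equation}\label{eq:step}
A_{k-1}\le2A_k+KB_k.
\end{equation}
The Cauchy-Schwarz inequality gives $A_k\le R^{2/3}K^{-k/2}$, so $2^kA_k\to0$. Iterating \eqref{eq:step}, we obtain the pointwise bound
\begin{equation}\label{eq:series}
|U_{[0,R]}|=A_0\le K\sum_{k\ge1}2^{k-1}B_k.
\end{equation}
By Lemma \ref{le:tri},
$$\|B_k\|_{L^6_{t,x}}^6\le\sum_{\mathcal T_k}\|U_{I_1}U_{I_2}U_{I_3}\|_{L^2_{t,x}}^2\lesssim K^{k+2}K^{-2k}\|f\|_*^2\lesssim3^{-6k}\|f\|_*^2.$$
Taking the $L^6_{t,x}$ norm in \eqref{eq:series} therefore yields
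$$\|U_{[0,R]}\|_{L^6_{t,x}}\lesssim\sum_{k\ge1}\Big(\frac23\Big)^k\|f\|_*^{1/3}\lesssim\|f\|_*^{1/3}.$$

It remains to remove the support assumption. Complex conjugation reflects the Fourier support and preserves the three norms in \eqref{eq:inverse}, so the inequality also holds when $\widehat f$ is supported in $[-R,0]$. By \eqref{eq:star}, restricting $\widehat f$ to a half-line does not increase $\|f\|_*$. Hence \eqref{eq:inverse} holds whenever $\widehat f$ has compact support. In particular \eqref{eq:str} holds for such $f$. Both sides of \eqref{eq:inverse} then extend continuously to $L^2$, and the general case follows by density.
\end{proof}

\section{Preliminary decomposition: extraction of one profile}\label{sec:one}
We begin by comparing two sequences of profile operators.

\begin{lemma}[Comparison of parameters]\label{le:compare}
Let $\Gamma_n$ and $\Gamma_n'$ be sequences in $(0,\infty)\times\R^3$.
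\begin{itemize}
\item[(i)] If they are orthogonal, then $T_{\Gamma_n'}^*T_{\Gamma_n}\phi\wto0$ for every $\phi\in L^2$.
\item[(ii)] Suppose $d(\Gamma_n,\Gamma_n')$ and $\sigma(\Gamma_n,\Gamma_n')$ are bounded and $T_{\Gamma_n}^*w_n\wto\chi$. Then a subsequence of $T_{\Gamma_n'}^*w_n$ converges weakly to a function of norm $\|\chi\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_n:=T_{\Gamma_n'}^*T_{\Gamma_n}$. By \eqref{eq:T},
\begin{equation}\label{eq:V}
\widehat{V_n\phi}(\eta)=e^{iP_n(\eta)}\lambda_n^{1/2}\,\widehat\phi(\lambda_n\eta+\beta_n),
\end{equation}
where $\lambda_n:=h_n/h_n'$, $\beta_n:=h_n(\xi_n'-\xi_n)$ and
$$P_n(\eta):=(x_n'-x_n)\Big(\xi_n'+\frac\eta{h_n'}\Big)+(t_n'-t_n)\Big(\xi_n'+\frac\eta{h_n'}\Big)^3.$$
Note that $d(\Gamma_n,\Gamma_n')=\lambda_n+\lambda_n^{-1}+|\beta_n|$, and that $\sigma_n:=\sigma(\Gamma_n,\Gamma_n')$ is the sum of the absolute values of the coefficients of $\eta$, $\eta^2$, $\eta^3$ in $P_n$.

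(i) By density, it suffices to show that $\langle V_n\phi,\chi\rangle\to0$ when $\widehat\phi$ and $\widehat\chi$ are bounded and supported in some interval $[-L,L]$. This inner product is at most $C_{\phi,\chi}\min(\lambda_n,\lambda_n^{-1})^{1/2}$ in absolute value, and it vanishes when $|\beta_n|>L(1+\lambda_n)$. This settles the case $d(\Gamma_n,\Gamma_n')\to\infty$.

In the other case $\lambda_n=1$, $\beta_n=0$ and $\sigma_n\to\infty$. The inner product is then $\int e^{iP_n}F$ for a fixed $F\in L^1$. Every subsequence has a further subsequence along which $P_n'/\sigma_n$ converges coefficientwise to a nonzero polynomial $Q$, and it is enough to work along the latter. Approximating in $L^1$, we may take $F$ smooth, with compact support avoiding the zeros of $Q$. Then integration by parts gives $|\int e^{iP_n}F|\le\int|(F/P_n')'|=O(\sigma_n^{-1})$.

(ii) Pass to a subsequence along which $\lambda_n$, $\beta_n$, $e^{iP_n(0)}$ and the nonconstant coefficients of $P_n$ converge; the limit of $\lambda_n$ is positive. Inserting the limits in \eqref{eq:V} defines a unitary operator $V$. We have $V_n\phi\to V\phi$ in $L^2$, by dominated convergence if $\widehat\phi\in C_c$ and by density in general. As all these operators are unitary, also $V_n^*\phi\to V^*\phi$ for every $\phi$. Hence $T_{\Gamma_n'}^*w_n=V_nT_{\Gamma_n}^*w_n\wto V\chi$.
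\end{proof}

\begin{lemma}[Extraction of one profile]\label{le:one}
Let $l\ge1$, and let $\Gamma_n^1,\dots,\Gamma_n^{l-1}$ be pairwise orthogonal normalized sequences. Let $w_n$ be bounded in $L^2$, with $(T_n^j)^*w_n\wto0$ for all $j<l$, and put $\mu:=\limsup_n\|w_n\|_*$. Then, along a subsequence, there are a normalized sequence $\Gamma_n^l$ orthogonal to $\Gamma_n^1,\dots,\Gamma_n^{l-1}$ and a function $\chi\in L^2$ such that
$$(T_n^l)^*w_n\wto\chi,\qquad\|\chi\|_{L^2}\ge\mu.$$
If the $w_n$ are real and $\xi_n^j\ge0$ for $j<l$, then we can take $\xi_n^l\ge0$.
\end{lemma}

\begin{proof}
If $\mu=0$, take $\Gamma_n^l:=(n+n\sum_{j<l}h_n^j,0,0,0)$ and let $\chi$ be any weak limit point of $(T_n^l)^*w_n$.

Let $\mu>0$. By \eqref{eq:star2} and weak compactness, along a subsequence there are $\Gamma_n=(h_n,\xi_n,x_n,t_n)$ and $\chi$ with
$$|\langle w_n,T_{\Gamma_n}\psi\rangle|\to\mu,\qquad T_{\Gamma_n}^*w_n\wto\chi.$$
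Then $\|\chi\|_{L^2}\ge|\langle\chi,\psi\rangle|=\mu$. If $w_n$ is real, \eqref{eq:T} shows that $\overline{\Gamma_n}$ gives the same value of $|\langle w_n,T_{\Gamma_n}\psi\rangle|$, so we may choose $\xi_n\ge0$ from the start.

We now adjust $(h_n,\xi_n)$ twice, keeping $(x_n,t_n)$ fixed and passing to subsequences.
\begin{itemize}
\item[(a)] We may assume that $|h_n\xi_n|$ is bounded or tends to infinity. If it is bounded, replace $\xi_n$ by $0$.
\item[(b)] We may then assume that, for each $j<l$, $d(\Gamma_n,\Gamma_n^j)$ is bounded or tends to infinity. If it is bounded for some $j$, pick one such $j$ and replace $(h_n,\xi_n)$ by $(h_n^j,\xi_n^j)$.
\end{itemize}
In each replacement, the old and new parameters have bounded $d$ and $\sigma=0$. By Lemma \ref{le:compare}(ii), we still have a weak limit of the same norm, which we again call $\chi$.

Let $\Gamma_n^l$ be the resulting sequence. It is normalized, and $\xi_n^l\ge0$ in the real case. For each $k<l$, either $d(\Gamma_n^l,\Gamma_n^k)\to\infty$ or $(h_n^l,\xi_n^l)\equiv(h_n^k,\xi_n^k)$. Indeed, this is immediate if no replacement was made in (b), and otherwise it holds because it holds for $\Gamma_n^j$ and $\Gamma_n^k$. In the second alternative we must have $\sigma(\Gamma_n^l,\Gamma_n^k)\to\infty$. If not, Lemma \ref{le:compare}(ii) would give $(T_n^k)^*w_n$ a weak limit point of norm $\|\chi\|_{L^2}>0$, contrary to the hypothesis. So $\Gamma_n^l$ is orthogonal to $\Gamma_n^k$.
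\end{proof}

\section{Final decomposition: proof of Theorems \ref{thm:complex} and \ref{thm:real}}\label{sec:final}
We prove the two theorems together. Let $w_n^0:=u_n$. Passing to a subsequence at each step, we construct pairwise orthogonal normalized sequences $\Gamma_n^l$, functions $\phi^l$ and bounded sequences $w_n^l$ such that
\begin{equation}\label{eq:ind}
(T_n^j)^*w_n^l\wto0\qquad\text{for all }j\le l.
\end{equation}
In the real case we also require that $w_n^l$ be real and $\xi_n^l\ge0$.

\emph{1. The inductive step.} Suppose the construction has been carried out up to $l-1$. Lemma \ref{le:one}, applied to $w_n^{l-1}$, gives $\Gamma_n^l$ and $\chi^l$ with
\begin{equation}\label{eq:chi}
(T_n^l)^*w_n^{l-1}\wto\chi^l,\qquad\limsup_{n\to\infty}\|w_n^{l-1}\|_*\le\|\chi^l\|_{L^2}.
\end{equation}
In the complex case, put $\phi^l:=\chi^l$ and $v_n^l:=T_n^l\phi^l$. In the real case, put
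$$\phi^l:=\begin{cases}\chi^l&\text{if }\xi_n^l\equiv0,\\2\chi^l&\text{if }h_n^l\xi_n^l\to\infty,\end{cases}\qquad v_n^l:=\re(T_n^l\phi^l).$$
Thus $v_n^l$ is the $l$-th term of the sum in \eqref{eq:prof} or \eqref{eq:prof-real}. Set $w_n^l:=w_n^{l-1}-v_n^l$. We claim that
\begin{equation}\label{eq:v}
(T_n^l)^*v_n^l\wto\chi^l,\qquad(T_n^j)^*v_n^l\wto0\quad\text{for }j<l.
\end{equation}
In the complex case $v_n^l=T_n^l\chi^l$, and the claim follows from Lemma \ref{le:compare}(i). The same is true in the real case with $\xi_n^l\equiv0$, because then $T_n^l$ commutes with conjugation and $\chi^l$ is real. In the remaining case, \eqref{eq:T} gives
$$v_n^l=T_n^l\chi^l+T_{\overline{\Gamma_n^l}}\,\overline{\chi^l}.$$
For every $j\le l$ we have $d(\overline{\Gamma_n^l},\Gamma_n^j)\ge h_n^l(\xi_n^l+\xi_n^j)\ge h_n^l\xi_n^l\to\infty$. By Lemma \ref{le:compare}(i), the second term contributes nothing to the weak limits in \eqref{eq:v}, and the claim follows.

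Now \eqref{eq:chi}, \eqref{eq:v} and the inductive hypothesis give \eqref{eq:ind}. This completes the construction, and we pass to a diagonal subsequence. Finitely many terms of each $\Gamma_n^l$ may be left undefined by this. Proceeding in order of $l$, we set them equal to $(h_n^j,\xi_n^j,0,0)$ if $\Gamma_n^l$ shares its scale and frequency with an earlier $\Gamma_n^j$, and to $(1,0,0,0)$ otherwise.

\emph{2. Decoupling of the mass.} By \eqref{eq:ind}, $\langle w_n^l,T_n^l\phi^l\rangle\to0$. Hence $\langle w_n^l,v_n^l\rangle\to0$; in the real case this follows by taking real parts, as $w_n^l$ is real. Therefore $\|w_n^{l-1}\|_{L^2}^2=\|v_n^l\|_{L^2}^2+\|w_n^l\|_{L^2}^2+o(1)$ as $n\to\infty$, and summing gives
\begin{equation}\label{eq:pyth}
\|u_n\|_{L^2}^2=\sum_{j=1}^l\|v_n^j\|_{L^2}^2+\|w_n^l\|_{L^2}^2+o(1).
\end{equation}
Since $e^{t_n^j\partial_x^3}g_n^j$ is unitary, this is \eqref{eq:mass} in the complex case and \eqref{eq:mass-real} in the real case.

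\emph{3. Smallness of the remainder.} By \eqref{eq:v}, $\|\chi^j\|_{L^2}\le\liminf_n\|v_n^j\|_{L^2}$. So \eqref{eq:pyth} implies
$$\sum_{j\ge1}\|\chi^j\|_{L^2}^2\le1,\qquad\limsup_{n\to\infty}\|w_n^l\|_{L^2}\le1.$$
Theorem \ref{thm:inverse} and \eqref{eq:chi} now give
$$\limsup_{n\to\infty}\|D^{1/6}e^{-t\partial_x^3}w_n^l\|_{L^6_{t,x}}\lesssim\limsup_{n\to\infty}\|w_n^l\|_*^{1/3}\le\|\chi^{l+1}\|_{L^2}^{1/3}.$$
The right side tends to $0$ as $l\to\infty$. This proves \eqref{eq:err}, and with it Theorems \ref{thm:complex} and \ref{thm:real}.\qed

\end{document}
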